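\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Mat}{{\rm M}_2}
\newcommand{\Rep}{{\rm Rep}_2}
\newcommand{\Ch}{{\rm Ch}_2}
\newcommand{\Eq}{{\mathcal E}q_2}
\newcommand{\rk}{{\rm rk}2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
{\large\bf Normal forms and the moduli of representations of degree $2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
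\end{center}

\bigskip

\begin{quote}\scriptsize
{\bf Abstract.}
Nakamoto constructed fine moduli schemes of $2$-dimensional representations
with semi-simple mold, with unipotent mold, and with unipotent mold over
$\FF_2$, by three different methods. We give one short proof for all three
types, valid for any group, monoid, or associative algebra. A normal form
provides affine charts for the moduli of all representations with a mold of
rank $2$. In each chart, each type is obtained by inverting one function or by
setting one function equal to zero.
\end{quote}

\begin{quote}\scriptsize
2020 {\it Mathematics Subject Classification}.
Primary 14D22; Secondary 14D20, 14C05, 16G99.
\end{quote}

\section{Introduction}

In this paper we give a short construction of the moduli of representations
of degree $2$ whose mold has rank $2$.

A {\it mold} of degree $2$ on a scheme $X$, in the sense of Nakamoto
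\cite{Borel}, is a subalgebra of $\Mat(\OO_X)$ which is also a subbundle.
Nakamoto sorts representations by the molds that their images generate, and
seeks a moduli scheme for each type of mold. Rank $4$ corresponds to absolutely
irreducible representations \cite{Nkmt00}, rank $3$ to representations with
Borel mold \cite{Borel}, and rank $1$ to characters. In rank $2$ there are three
types: semi-simple molds, unipotent molds (where $2$ is invertible), and
unipotent molds over $\FF_2$. The main results of \cite{Deg2} concern these
three types.

Let $A$ be an associative algebra over a commutative ring $R$. We use the
symbols $\ast = \rk$, ${\rm s.s.}$, $u$, $u/\FF_2$ for arbitrary molds of rank
$2$ and for the three types above. As in \cite{Deg2}, it is understood that
$1/2 \in R$ when $\ast = u$, and that $2=0$ in $R$ when $\ast = u/\FF_2$.
Let $\Eq(A)_{\ast}$ be the Zariski sheafification of
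\begin{equation}\label{eq:functor}
\begin{array}{ccl}
({\bf Sch}/R)^{op} & \to & ({\bf Sets}) \\
X & \mapsto &
\left\{
\begin{array}{l}
\mbox{representations of $A$ of degree $2$} \\
\mbox{on $X$ with a mold of type $\ast$}
\end{array}
\right\} \Big/ \sim .
\end{array}
\end{equation}
We first treat all molds of rank $2$ together.

\begin{theorem}[Theorem~\ref{th:rk2}]\label{intro:rk2}
The functor $\Eq(A)_{\rk}$ is represented by a separated $R$-scheme
$\Ch(A)_{\rk}$, which is of finite type if $A$ is finitely generated over $R$.
\end{theorem}

The three types are then subschemes.

\begin{theorem}[Theorem~\ref{th:types}]\label{intro:types}
For $\ast = {\rm s.s.}$, $u$, $u/\FF_2$, the functor $\Eq(A)_{\ast}$ has a
fine moduli scheme $\Ch(A)_{\ast}$. It is separated over $R$, and of finite type
over $R$ if $A$ is finitely generated over $R$.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:groups}]\label{intro:groups}
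Every group or monoid $\Gamma$ has fine moduli schemes
$\Ch(\Gamma)_{\rm s.s.}$, $\Ch(\Gamma)_u$, and $\Ch(\Gamma)_{u/\FF_2}$,
separated over $\ZZ$, $\ZZ[1/2]$, and $\FF_2$, respectively. They are of finite
type if $\Gamma$ is finitely generated.
\end{corollary}

Corollary~\ref{intro:groups} is \cite[Theorems~1.1--1.3]{Deg2}, and
Theorem~\ref{intro:types} is the version for algebras stated after them.

\bigskip

In \cite{Deg2}, a candidate for the moduli is built separately for each type:
from a ring of traces and determinants, from a universal module of derivations,
and from schemes of coefficient functions in characteristic $2$. Each candidate
is compared, by base change, with the quotient of the scheme of non-scalar
matrices by ${\rm PGL}_2$. Here we need no candidate and no quotient. If $\rho$
has a mold of rank $2$ and $\rho(c)$ is nowhere scalar, then $\rho$ is locally
conjugate to exactly one representation in which $c$ acts by a companion
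matrix. These normal forms make up a closed subscheme of the representation
variety, and this subscheme is itself an open chart of the moduli functor. The
only result we quote for the proof is the gluing of schemes along open subsets.

The ingredients have the following sources. The companion form of a single
matrix, found by testing three vectors, is \cite[Lemma~4.8]{Deg2}, and our normal
forms occur in that paper as local sections of the quotient maps. The functions
$\lambda, \mu$ below are the ``$(a,b)$-coefficients'' which
\cite[\S 6]{Deg2} uses in characteristic $2$. The regular representation of a
mold is used in \cite[\S 8]{Deg2}, a section credited there to the referee's
suggestion, to reformulate the functors after their representability has been
proved. Making charts by fixing a cyclic vector and a basis is familiar from
Hilbert schemes of points. In particular, our charts are those of Gustavsen,
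Laksov and Skjelnes \cite{GLS} for two points (Remark~\ref{remark:hilb}).
The contribution of this paper is the observation that these elementary
ingredients alone prove the theorems, in all characteristics at once. We prove
everything that we use from them.

\bigskip

The paper is arranged as follows. In \S 2, we fix terminology. In \S 3, we
describe molds of rank $2$ by a single matrix. In \S 4, we obtain the normal form
and prove Theorem~\ref{intro:rk2}. In \S 5, we cut out the three types. The
appendix, \S 6, is not needed for these proofs. It deduces that the moduli are
universal geometric quotients and explains the relation with Hilbert schemes.

\section{Preliminaries}

In this section, we collect definitions from \cite{Nkmt00}, \cite{Borel} and
state the gluing principle. Algebras and their homomorphisms are unital, schemes
are $R$-schemes, and sheaves are taken for the Zariski topology. We identify a
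scheme with its functor of points. We fix a set $S$ of generators of the
$R$-algebra $A$, and take $S$ finite if $A$ is finitely generated.

\begin{definition}
A {\it representation} of $A$ (of degree $2$) on a scheme $X$ is an $R$-algebra
homomorphism $\rho : A \to \Mat(\OO_X(X))$. We call $\rho$ and $\rho'$
{\it equivalent}, and write $\rho \sim \rho'$, if $\rho' = \sigma \circ \rho$
for an $\OO_X(X)$-algebra automorphism $\sigma$ of $\Mat(\OO_X(X))$.
\end{definition}

Conjugate representations are equivalent. Pull-back preserves equivalence,
since we can extend scalars in $\sigma$.

\begin{remark}\label{remark:rep}
The functor of all representations is an affine scheme $\Rep(A)$. To see this,
take a matrix of four indeterminates for each element of $S$, and impose the four
entries of each relation of $A$. If $S$ is finite, then $\Rep(A)$ is of finite
type over $R$.
\end{remark}

\begin{definition}
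A {\it mold} on $X$ is a subsheaf of $\OO_X$-algebras
${\mathcal A} \subseteq \Mat(\OO_X)$ which is a subbundle, that is, for which
$\Mat(\OO_X)/{\mathcal A}$ is locally free. For a representation $\rho$, the
$\OO_X$-span of $\rho(A)$ is a subsheaf of algebras $\OO_X[\rho(A)]$. If it is a
mold, we call it the {\it mold of $\rho$}.
\end{definition}

The gluing of schemes along open subsets takes the following form for functors.

\begin{proposition}[{\cite[Theorem~8.9]{GW}}]\label{prop:glue}
Let $F$ be a sheaf of sets on $({\bf Sch}/R)$. Suppose that to each
$\xi \in F(X)$ there is attached an open covering
$X = \bigcup_{c \in S} U_c(\xi)$, with $U_c(f^{\ast}\xi) = f^{-1}U_c(\xi)$ for
all $f : Y \to X$. If the open subfunctors
\[
F_c(X) := \{ \xi \in F(X) \mid U_c(\xi) = X \}
\]
are schemes, then $F$ is a scheme and $\{F_c\}_{c \in S}$ is an open covering
of $F$.
\end{proposition}

\section{The degree $2$ case}

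In this section, we show that a mold of rank $2$, together with its type, is
locally determined by one matrix. For a $2\times 2$ matrix $Z = (z_{ij})$, put
\[
m(Z) := \tr(Z)^2 - 4\det(Z) = (z_{11}-z_{22})^2 + 4z_{12}z_{21}.
\]

\begin{definition}[{\cite[\S 3]{Deg2}}]
A mold ${\mathcal A}$ of rank $2$ on $X$ is
\begin{enumerate}
\item {\it semi-simple} if each stalk ${\mathcal A}_x$ contains a matrix $Z$
with $m(Z) \neq 0$ in the residue field $k(x)$;
\item {\it unipotent} if $X$ is over $\ZZ[1/2]$ and $m$ vanishes on all local
sections of ${\mathcal A}$;
\item {\it unipotent over $\FF_2$} if $X$ is over $\FF_2$ and $\tr$ vanishes on
all local sections of ${\mathcal A}$.
\end{enumerate}
\end{definition}

\begin{notation}
For a representation $\rho$ on $X$ and $c \in A$, put
\[
U_c(\rho) := \{ x \in X \mid \rho(c) \mbox{ is not scalar in } \Mat(k(x)) \}.
\]
This set is open, is compatible with pull-back, and depends only on the
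equivalence class of $\rho$.
\end{notation}

\begin{lemma}\label{lemma:basis}
Let $\rho$ be a representation on $X$.
\begin{enumerate}
\item If $\rho$ has a mold of rank $2$, then $X = \bigcup_{c \in S} U_c(\rho)$.
\item Suppose that $U_c(\rho) = X$. Then $\rho$ has a mold of rank $2$ if and
only if there are maps $\lambda, \mu : A \to \OO_X(X)$ such that
\begin{equation}\label{eq:coeff}
\rho(a) = \lambda(a) I_2 + \mu(a) \rho(c) \qquad (a \in A).
\end{equation}
In this case $I_2, \rho(c)$ is a basis of the mold. The maps $\lambda, \mu$ are
unique and depend only on the equivalence class of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put ${\mathcal A} = \OO_X[\rho(A)]$.

(1) The image of ${\mathcal A}_x$ in $\Mat(k(x))$ is a $2$-dimensional algebra
generated by the $\rho(c)$ with $c \in S$. So one of these is not scalar.

(2) The sections $I_2$ and $\rho(c)$ are linearly independent in every fibre.
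Hence they form a basis of a subbundle ${\mathcal B}$ of $\Mat(\OO_X)$, and
${\mathcal B} \subseteq {\mathcal A}$. Nested subbundles of the same rank are
equal. Thus ${\mathcal A}$ is a mold of rank $2$ if and only if
${\mathcal A} = {\mathcal B}$, which is condition (\ref{eq:coeff}). Finally, an
$\OO_X(X)$-algebra automorphism $\sigma$ carries (\ref{eq:coeff}) to the same
relation for $\sigma \circ \rho$.
\end{proof}

\begin{lemma}\label{lemma:types}
Suppose that $\rho$ has a mold of rank $2$ and that $U_c(\rho) = X$.
\begin{enumerate}
\item The mold is semi-simple if and only if $m(\rho(c))$ is invertible.
\item For $X$ over $\ZZ[1/2]$, it is unipotent if and only if $m(\rho(c)) = 0$.
\item For $X$ over $\FF_2$, it is unipotent over $\FF_2$ if and only if
$\tr \rho(c) = 0$.
\end{enumerate}
These conditions depend only on the equivalence class of $\rho$.
\end{lemma}

\begin{proof}
The local sections of the mold are the matrices $fI_2 + g\rho(c)$, and
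\[
m(fI_2 + g\rho(c)) = g^2 m(\rho(c)), \qquad
\tr(fI_2 + g\rho(c)) = 2f + g \tr \rho(c).
\]
This gives (1)--(3). By the Cayley--Hamilton theorem, $\tr \rho(c) = \mu(c^2)$
and $\det \rho(c) = -\lambda(c^2)$, which gives the last assertion.
\end{proof}

Having a mold of type $\ast$ is a local property of $\rho$ by definition. The two
lemmas show that it is preserved by pull-back and by equivalence. In particular,
(\ref{eq:functor}) is a functor.

\section{Molds of rank $2$}

In this section, we construct $\Ch(A)_{\rk}$. Let $e_1, e_2$ be the standard
column vectors.

\begin{definition}
Let $c \in A$. A representation $\nu$ on $X$ is {\it $c$-normal} if
\[
\nu(c) e_1 = e_2 \quad \mbox{and} \quad
\nu(a) = \nu(a)_{11} I_2 + \nu(a)_{21} \nu(c) \quad (a \in A).
\]
These equations define a closed subscheme $N_c$ of $\Rep(A)$.
\end{definition}

A $c$-normal representation $\nu$ satisfies $U_c(\nu) = X$, and it has a mold of
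rank $2$ by Lemma~\ref{lemma:basis}.

\begin{lemma}\label{lemma:normal}
Suppose that $\rho$ has a mold of rank $2$ and that $U_c(\rho) = X$. With
$\lambda, \mu$ as in {\rm (\ref{eq:coeff})}, put
\[
\rho^c(a) :=
\begin{pmatrix} \lambda(a) & \lambda(ac) \\ \mu(a) & \mu(ac) \end{pmatrix}.
\]
\begin{enumerate}
\item $\rho^c$ is a $c$-normal representation, and it depends only on the
equivalence class of $\rho$.
\item If $\rho$ is $c$-normal, then $\rho^c = \rho$.
\item Locally on $X$, the representations $\rho$ and $\rho^c$ are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\rho^c(a)$ describes left multiplication by $\rho(a)$ on the mold, in
the basis $I_2, \rho(c)$. Hence $\rho^c$ is a representation, and
(\ref{eq:coeff}) gives $\rho^c(a) = \lambda(a) I_2 + \mu(a)\rho^c(c)$. Since
$\lambda(c) = 0$ and $\mu(c) = 1$, it is $c$-normal. It is determined by
$\lambda$ and $\mu$, so (1) follows.

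For a column vector $w$, let $P_w$ be the matrix with columns $w$ and
$\rho(c)w$. Applying the relations (\ref{eq:coeff}) for $a$ and for $ac$ to $w$,
we get
\[
\rho(a) P_w = P_w \, \rho^c(a) \qquad (a \in A).
\]
If $\rho$ is $c$-normal, then $P_{e_1} = I_2$, which proves (2). In general,
write $\rho(c) = (z_{ij})$. For $w = e_1$, $e_2$, $e_1 + e_2$, the determinant of
$P_w$ is
\[
z_{21}, \qquad -z_{12}, \qquad z_{21} - z_{12} + z_{22} - z_{11},
\]
respectively. At a common zero of these functions $\rho(c)$ would be scalar. So
near each point one of the three matrices $P_w$ is invertible, which proves (3).
\end{proof}

\begin{theorem}\label{th:rk2}
The functor $\Eq(A)_{\rk}$ is represented by a scheme $\Ch(A)_{\rk}$ with the
affine open covering $\{N_c\}_{c \in S}$. This scheme is separated over $R$, and
of finite type over $R$ if $A$ is finitely generated.
\end{theorem}

\begin{proof}
Put $F = \Eq(A)_{\rk}$, and write $[\rho]$ for the section of $F$ given by
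$\rho$. By the definition of sheafification, every section is locally of this
form, and $[\rho] = [\rho']$ if and only if $\rho$ and $\rho'$ are locally
equivalent.

{\it Representability.} For $\xi \in F(X)$, the sets $U_c(\rho)$ of its local
representatives $\rho$ agree on overlaps. So they define an open set
$U_c(\xi) \subseteq X$, compatible with pull-back. These sets cover $X$ by
Lemma~\ref{lemma:basis}. With $F_c$ as in Proposition~\ref{prop:glue}, consider
the morphism of sheaves
\[
N_c \to F_c, \qquad \nu \mapsto [\nu].
\]
It is injective by Lemma~\ref{lemma:normal}\,(1), (2), and locally surjective by
Lemma~\ref{lemma:normal}\,(3). Hence it is an isomorphism, and $F$ is a scheme
covered by the $N_c$.

{\it Finite type.} If $S$ is finite, then there are finitely many charts, each
closed in the scheme $\Rep(A)$ of finite type.

{\it Separatedness.} The inverse image of the diagonal of $F$ in
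$N_c \times_R N_d$ consists of the pairs $(\nu, \nu')$ with $[\nu] = [\nu']$. It
suffices to show that this is the closed subscheme defined by
\begin{equation}\label{eq:diagonal}
\nu'(a) = \nu(a)_{11} I_2 + \nu(a)_{21} \nu'(c) \qquad (a \in A).
\end{equation}
Let $(\nu,\nu')$ be a point of $N_c \times_R N_d$ with values in any scheme $X$.
If $[\nu] = [\nu']$, then locally $\nu' = \sigma \circ \nu$, and
(\ref{eq:diagonal}) follows on applying $\sigma$ to
$\nu(a) = \nu(a)_{11} I_2 + \nu(a)_{21} \nu(c)$. Conversely, assume
(\ref{eq:diagonal}). Since $\nu'(d)$ is nowhere scalar, the case $a = d$ shows
that $U_c(\nu') = X$. Now (\ref{eq:diagonal}) says that $\nu'$ and $\nu$ have the
same maps $\lambda, \mu$ with respect to $c$. Thus $(\nu')^c = \nu^c$, and
$[\nu'] = [\nu]$ by Lemma~\ref{lemma:normal}\,(3).
\end{proof}

\section{Semi-simple mold and unipotent molds}

In this section, we obtain the three moduli schemes. Let $T_c$ and $D_c$ be the
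functions $\tr \nu(c)$ and $\det \nu(c)$ on $N_c$.

\begin{theorem}\label{th:types}
For $\ast = {\rm s.s.}$, $u$, $u/\FF_2$, the functor $\Eq(A)_{\ast}$ is
represented by a subscheme $\Ch(A)_{\ast}$ of $\Ch(A)_{\rk}$. Its intersection
$N_{c,\ast}$ with $N_c$ is as follows:
\[
\begin{array}{c|c|l}
\ast & \mbox{base ring} & \multicolumn{1}{c}{N_{c,\ast}} \\ \hline
{\rm s.s.} & \mbox{any } R & \mbox{the open subscheme } T_c^2 - 4D_c \neq 0 \\
u & 1/2 \in R & \mbox{the closed subscheme } T_c^2 - 4D_c = 0 \\
u/\FF_2 & 2 = 0 \mbox{ in } R & \mbox{the closed subscheme } T_c = 0.
\end{array}
\]
The scheme $\Ch(A)_{\ast}$ is separated over $R$, and of finite type over $R$ if
$A$ is finitely generated.
\end{theorem}

\begin{proof}
Sheafification preserves inclusions, so $G = \Eq(A)_{\ast}$ is the subsheaf of
$F = \Eq(A)_{\rk}$ whose sections are locally given by representations with a
mold of type $\ast$. The type is a local property, invariant under equivalence.
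Hence, for $\nu \in N_c(X)$, we have $[\nu] \in G(X)$ if and only if the mold of
$\nu$ itself is of type $\ast$. By Lemma~\ref{lemma:types}, $G \cap N_c$ is the
affine scheme $N_{c,\ast}$ of the table. By Proposition~\ref{prop:glue}, $G$ is a
scheme covered by the $N_{c,\ast}$.

The morphism $G \to F$ is an open or a closed immersion, since it is so over
every $N_c$. Thus $G$ is separated. The coordinate ring of $N_{c,\ast}$ arises
from that of $N_c$ by inverting or factoring out one element. So $G$ is of finite
type when $S$ is finite.
\end{proof}

For a group or a monoid $\Gamma$, a representation on $X$ is a monoid
homomorphism $\rho : \Gamma \to \Mat(\OO_X(X))$. Using the algebra
$\OO_X[\rho(\Gamma)]$, we define $\Eq(\Gamma)_{\ast}$ as we defined
$\Eq(A)_{\ast}$.

\begin{corollary}\label{cor:groups}
Let $(\ast, R)$ be $({\rm s.s.}, \ZZ)$, $(u, \ZZ[1/2])$, or $(u/\FF_2, \FF_2)$.
For any group or monoid $\Gamma$, the functor $\Eq(\Gamma)_{\ast}$ is represented
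by a separated $R$-scheme $\Ch(\Gamma)_{\ast}$, which is of finite type if
$\Gamma$ is finitely generated.
\end{corollary}

\begin{proof}
Representations of $\Gamma$ on $R$-schemes are the same as those of the monoid
algebra $A = R[\Gamma]$, with the same molds and the same equivalence. This
algebra is generated by any generating set of $\Gamma$, together with the
inverses in the case of a group. Apply Theorem~\ref{th:types}.
\end{proof}

\begin{example}
Let $A$ be the free algebra on a set $S$ of $n \ge 1$ elements, and let
$c \in S$. A $c$-normal representation is given by free choices of $T_c$, $D_c$
and of $\lambda(d), \mu(d)$ for $d \in S \setminus \{c\}$. Hence
$N_c \cong {\mathbb A}_R^{2n}$. In the unipotent cases we impose $D_c = T_c^2/4$
or $T_c = 0$, and the charts are ${\mathbb A}_R^{2n-1}$.
\end{example}

\section{Appendix: Quotients and Hilbert schemes}

Our schemes represent the same functors as those of \cite{Deg2}, so they are
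canonically isomorphic to them. In this section, we show that the quotient
property proved in \cite{Deg2} also follows from the normal form.

Let $\Rep(A)_{\ast}$ be the sheaf of representations with a mold of type $\ast$.
Let $\rho$ be the universal representation on $\Rep(A)$. On $U_c(\rho)$,
condition (\ref{eq:coeff}) is the vanishing of all $\rho(a)$ in the vector bundle
$\Mat(\OO)/(\OO I_2 + \OO\rho(c))$, so it is a closed condition. By
Lemmas~\ref{lemma:basis}, \ref{lemma:types} and Proposition~\ref{prop:glue},
$\Rep(A)_{\ast}$ is a scheme.

\begin{proposition}
For each of the four values of $\ast$, the morphism
$\pi : \Rep(A)_{\ast} \to \Ch(A)_{\ast}$, $\rho \mapsto [\rho]$, is a universal
geometric quotient by ${\rm PGL}_2 \otimes_{\ZZ} R$ in the sense of
\cite[Definitions~0.6 and 0.7]{GIT}.
\end{proposition}

\begin{proof}
The morphism $\pi$ is invariant, and the assertion is local on the target. Over
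the chart indexed by $c$, the $c$-normal representations give a section $s$ of
$\pi$. By Lemma~\ref{lemma:normal}, every scheme-valued point $\rho$ over this
chart is locally conjugate to $s\pi(\rho)$. Both properties persist after any
base change, so it suffices to show that they make $\pi$ a geometric quotient.

They show at once that $\pi$ is surjective and that its geometric fibres are
orbits. It is submersive, since $W = s^{-1}\pi^{-1}(W)$ for any subset $W$ of the
target. For $W$ open, $\pi^{\ast}$ is injective on functions on $W$, and every
invariant function $f$ on $\pi^{-1}(W)$ equals $\pi^{\ast}(s^{\ast}f)$.
\end{proof}

\begin{remark}\label{remark:hilb}
Let $A^{\rm ab}$ be the largest commutative quotient of $A$. By
(\ref{eq:coeff}), a mold $\OO_X[\rho(A)]$ of rank $2$ is commutative, so it is a
quotient of $A^{\rm ab} \otimes_R \OO_X$. This defines a morphism of sheaves
\[
\Ch(A)_{\rk} \to {\rm Hilb}^2(\Spec A^{\rm ab}/R).
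\]
It is injective, because the quotient determines the sets $U_c(\rho)$ and the
maps $\lambda, \mu$. It is locally surjective, because a locally free quotient
algebra ${\mathcal Q}$ of rank $2$ is the mold of its regular representation:
evaluation at $1$ splits the inclusion
${\mathcal Q} \to {\mathcal E}nd_{\OO_X}({\mathcal Q})$. So it is an isomorphism,
and $N_c$ becomes the chart of \cite{GLS} on which $1, c$ is a basis of
${\mathcal Q}$. For a free monoid over an algebraically closed field, Nakamoto
and Torii \cite[\S 2]{NT} had identified the semi-simple part with the space of
unordered pairs of distinct points of an affine space.
\end{remark}

\end{document}
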